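\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp distortion in the non-injective Assouad theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~C.~David showed that if $(X,d)$ has Nagata dimension $n$, then each snowflake $(X,d^\epsilon)$ has a Lipschitz light map to $\RR^n$. His bound on the distortion is exponential in $1/(1-\epsilon)$. We obtain distortion $O(1/(1-\epsilon))$ in the same dimension, and prove that this order is optimal for every $n\geq1$, even for compact doubling spaces. More generally, we find the best modulus of continuity for maps to $\RR^n$ that shrink continua by no more than a prescribed gauge. This identifies all concave functions that can replace $t^\epsilon$, and gives a sharp Dini condition for folding a space without snowflaking it.
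\end{abstract}

\maketitle

\section{Introduction}

Many metric spaces can be mapped faithfully into a Euclidean space only after their metric $d$ is replaced by a snowflake $d^\epsilon$, with $0<\epsilon<1$. For such spaces the maps must degenerate as $\epsilon\to1$, and one would like to know how fast. This question has been studied closely for Assouad's embedding theorem \cite{Assouad}; see \cite{LMN,NN,Tao}. Here we answer it for David's non-injective version of that theorem \cite{David}, which involves the following two notions.

\begin{definition}
A metric space $X$ has \emph{Nagata dimension at most $n$ with constant $c$} if, for each $s>0$, it can be covered by sets of diameter at most $cs$ so that no set of diameter at most $s$ meets more than $n+1$ of them. The least $n$ for which some $c$ works is denoted $\dim_N(X)$.
\end{definition}

\begin{definition}[Cheeger--Kleiner \cite{CK}]
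An \emph{$r$-path} is a finite sequence in which consecutive points are at distance at most $r$. A map $f$ between metric spaces is \emph{$B$-light} if, for all $r>0$, each $r$-path $P$ with $\diam f(P)\leq r$ has $\diam P\leq Br$. It is \emph{Lipschitz light} if it is $A$-Lipschitz and $B$-light for some $A,B>0$. The \emph{Lipschitz dimension} $\dim_L(X)$ is the least $n$ for which $X$ has a Lipschitz light map to $\RR^n$.
\end{definition}

We call the infimum of the products $AB$ the \emph{distortion} of $f$. (Aliaga and Medina \cite{AM} use a slight variant of this quantity, to which our bounds apply equally.) Any two points of a continuum are joined inside it by $r$-paths for every $r>0$. Hence an $A$-Lipschitz, $B$-light map satisfies
\begin{equation}\label{eq:continua}
B^{-1}\diam K\leq\diam f(K)\leq A\diam K\quad\text{for all continua }K.
\end{equation}

\begin{theorem}[David, Theorem 1.5 of \cite{David}]\label{thm:david}
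If $\dim_N(X)=n<\infty$ and $0<\epsilon<1$, then $\dim_L(X,d^\epsilon)=n$.
\end{theorem}

The exponent $\epsilon=1$ must be excluded: the Heisenberg group has Nagata dimension $3$ \cite{LDR} and infinite Lipschitz dimension \cite{DavidLip}. David's map is a sum of bump functions over scales so widely separated that each one dominates all the others. The resulting bound on the distortion is larger than $8^{\epsilon/(1-\epsilon)}$, and it also blows up as $\epsilon\to0$. We know of no better bound in the literature. Our main theorem gives the correct order for all $\epsilon$.

\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item Let $X$ have Nagata dimension at most $n$ with constant $c$. For every $\epsilon\in(0,1)$ there is a map $f\colon(X,d^\epsilon)\to\RR^n$ that is $1$-Lipschitz and $\frac{C}{1-\epsilon}$-light, where $C$ depends only on $n$ and $c$.
\item There is a compact doubling space $X$ of Nagata dimension $n$ such that, for every $\epsilon\in(0,1)$, every Lipschitz light map from $(X,d^\epsilon)$ to $\RR^n$ has distortion at least $\frac{1}{12(1-\epsilon)}$.
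\end{enumerate}
\end{theorem}

We omit the case $n=0$, where the constant map is the only candidate.

Like David, we start from the colored coverings of Lang and Schlichenmaier \cite{LS}, and we use his observation that one of the $n+1$ colors needs no coordinate of its own (Lemma \ref{lem:bumps}). The scales are combined differently. Before adding bumps at a new scale, we flatten the map already built on a set that every nearly collapsed curve must visit, and we put the bumps only there. Flattening one coordinate along thin slabs around its own level sets is cheap. Flattening the others in the same place is not: it can multiply their slopes by a fixed factor. These factors do not accumulate because we arrange that, near any point, \emph{at most one coordinate is steep}. That coordinate is always flattened first.

The example in part (ii) is related to the recursive graphs of Laakso \cite{Laakso} and Lang--Plaut \cite{LP}. Its analysis adapts their argument that slopes must grow from one generation to the next; see \cite{LMN} for that argument applied to snowflakes. In our space each edge has an entire $n$-cube of midpoints. Lebesgue's covering theorem then makes the gain in slope linear rather than quadratic.

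\subsection{General gauges}
Powers play no special role in the proofs. By a \emph{gauge} we mean a continuous non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes only at $0$. Put $\omega^*(0)=0$ and
$$\omega^*(t)=t\int_t^\infty\frac{\omega(s)}{s^2}\,ds\qquad(t>0).$$
When $\omega^*$ is finite, $\omega^*\circ d$ is a metric (see Section \ref{sec:prelim}). Write
$$\mu_f(t)=\sup\{|f(x)-f(y)|:d(x,y)\leq t\}$$
for the modulus of continuity of a map $f$. The next theorem says that $\omega^*$ is exactly the modulus needed to keep diameters of continua above $\omega$.

\begin{theorem}\label{thm:gauge}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item Let $X$ have Nagata dimension at most $n$ with constant $c$, and let $\omega$ be a gauge with $\omega^*$ finite. There is a $1$-Lipschitz map $f\colon(X,\omega^*\circ d)\to\RR^n$ such that
$$\omega(\diam_d P)\leq Cr$$
whenever $r>0$ and $P$ is an $r$-path in $(X,\omega^*\circ d)$ with $\diam f(P)\leq r$. Here $C$ depends only on $n$ and $c$. In particular, $\diam f(K)\geq C^{-1}\omega(\diam_d K)$ for all continua $K\subseteq X$.
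\item There is a doubling space $Y_n$ of Nagata dimension $n$ with the following property. If $\omega$ is a gauge and $f\colon Y_n\to\RR^n$ is a continuous map with $\diam f(K)\geq\omega(\diam K)$ for all continua $K$, then $\mu_f\geq\omega^*/24$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main}(i) is the case $\omega(t)=(1-\epsilon)t^\epsilon$, for which $\omega^*(t)=t^\epsilon$. More generally, we can decide which concave transforms of the metric may be used in place of snowflaking.

\begin{corollary}\label{cor:concave}
Let $\omega$ be a concave gauge and put $\Gamma=\sup_{t>0}\omega^*(t)/\omega(t)$.
\begin{enumerate}[(i)]
\item Suppose $\Gamma<\infty$. If $X$ has Nagata dimension at most $n\geq1$ with constant $c$, then $(X,\omega\circ d)$ has a Lipschitz light map to $\RR^n$ of distortion at most $C(n,c)\Gamma$. For $X=Y_n$, every such map has distortion at least $\Gamma/24$.
\item If $\Gamma=\infty$, then $(Y_1,\omega\circ d)$ has no Lipschitz light map to any Hilbert space.
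\end{enumerate}
\end{corollary}

We can also leave the metric unchanged and ask how close a Lipschitz map can come to the lower bound in \eqref{eq:continua}.

\begin{corollary}\label{cor:dini}
Let $n\geq1$ and let $\omega$ be a gauge. The following are equivalent.
\begin{enumerate}[(i)]
\item Every space of Nagata dimension $n$ has a Lipschitz map $f$ to $\RR^n$ with $\diam f(K)\geq\omega(\diam K)$ for all continua $K$.
\item $\int_0^\infty\omega(s)s^{-2}\,ds<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The integral equals $\sup_{t>0}\omega^*(t)/t$. Apply the two parts of Theorem \ref{thm:gauge}.
\end{proof}

For example, for each $\beta>1$ the Heisenberg group has a Lipschitz map to $\RR^3$ under which a continuum of diameter $t\leq1/e$ has image of diameter at least $t/\log^\beta(1/t)$. For general spaces, $\beta=1$ is impossible.

\begin{remark}
Our results are sharp in $\epsilon$ and $\omega$, for the target $\RR^n$. The constant $C(n,c)$ from the proof grows at least exponentially in $n$, and we do not determine its optimal value. We also leave open the optimal rate for targets $\RR^N$ with $N>n$. Finally, the constant used in \cite{David} is $\max\{A,B\}$ rather than $AB$. For that quantity, Theorem \ref{thm:main} gives an upper bound of order $(1-\epsilon)^{-1}$ and a lower bound of order $(1-\epsilon)^{-1/2}$.
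\end{remark}

\subsection{Organization of the paper}
We fix notation in Section \ref{sec:prelim}. The maps are constructed in Section \ref{sec:upper}. In Section \ref{sec:lower} we build the examples, and prove the lower bounds and Corollary \ref{cor:concave}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Let $Z$ be a normed space. For $A\subseteq Z$, put $N_r(A)=\{z:\dist(z,A)<r\}$, with $\dist(z,\emptyset)=\infty$. A \emph{curve} is a continuous image of $[0,1]$. For real-valued $g$ we write $\osc_E g=\diam g(E)$.

For a Lipschitz function $g\colon Z\to\RR$, let $|\nabla g|(z)$ be the infimum of the Lipschitz constants of $g$ on neighborhoods of $z$. If $|\nabla g|\leq L$ on a convex set, then $g$ is $L$-Lipschitz on that set. The usual sum and product inequalities hold. In particular, if $g,\tilde g,\chi$ are Lipschitz and $0\leq\chi\leq1$, then
\begin{equation}\label{eq:cutoff}
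|\nabla(g+\chi(\tilde g-g))|\leq\max\{|\nabla g|,|\nabla\tilde g|\}+|\tilde g-g|\,|\nabla\chi|.
\end{equation}

Suppose that $\omega$ is a gauge with $\omega^*$ finite. The formula $\omega^*(t)=\int_1^\infty\omega(tu)u^{-2}\,du$ shows that $\omega^*$ is a gauge. Since $\omega^*(t)/t$ is non-increasing, $\omega^*$ is subadditive. Thus $\omega^*\circ d$ is a metric with the same topology as $d$.

\subsection{Two facts from dimension theory}
The dependence of the constant in the first fact can be read from its proof.

\begin{proposition}[Proposition 2.5 of \cite{LS}]\label{prop:LS}
Let $X$ have Nagata dimension at most $n$ with constant $c$. There is $c'=c'(n,c)$ such that, for each $s>0$, $X$ has a covering $\mathcal U_0\cup\dots\cup\mathcal U_n$ by sets of diameter at most $c's$, in which points of distinct members of the same family $\mathcal U_k$ are at distance greater than $s$.
\end{proposition}

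The second is Lebesgue's covering theorem \cite[Chapter IV]{HW}: if a finite open cover of $[0,1]^n$ has multiplicity at most $n$, then one of its members meets two opposite faces. (The version for closed covers implies this one by shrinking.)

\section{Proof of Theorem \ref{thm:gauge}(i)}\label{sec:upper}

Fix $X$, $n$ and $c$ as in the theorem. Embed $X$ isometrically in a Banach space $Z$. All our functions will be defined on the whole of $Z$. Until the last paragraph of this section, $\RR^n$ carries the maximum norm.

We begin with functions that detect curves of one given size.

\begin{lemma}\label{lem:bumps}
There is $b=b(n,c)\geq1$ such that, for each $s>0$, there are $1$-Lipschitz functions $u_1,\dots,u_n\colon Z\to[0,s]$ with the following property. If $\gamma\subseteq N_s(X)$ is a curve with $\diam\gamma\geq bs$, then $\osc_\gamma u_k=s$ for some $k$.
\end{lemma}
\begin{proof}
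Apply Proposition \ref{prop:LS} at scale $4s$, and put $b=4c'+5$. Let $U_k$ be the union of the members of $\mathcal U_k$, and define
$$u_k=\max\{0,\min\{s,2s-\dist(\cdot,U_k)\}\}.$$
For each $k\in\{0,\dots,n\}$, the sets $N_{2s}(U)$ with $U\in\mathcal U_k$ are open, disjoint, and of diameter less than $bs$. So $\gamma$ is not contained in $N_{2s}(U_k)$. Taking $k=0$, we see that $\gamma$ meets $N_s(U_k)$ for some $k\geq1$. This $u_k$ takes both the values $s$ and $0$ on $\gamma$.
\end{proof}

The next lemma flattens a function near a set $F$, at the cost of a factor $1+\tau$ in its slope elsewhere. The set $F$ consists of level sets, tilted by the functions $u_k$ so that a long curve on which the function is nearly constant cannot avoid them.

\begin{lemma}\label{lem:flatten}
Let $0<\kappa\leq\Lambda$, $0<\tau\leq1$ and $s>0$. Let $g\colon Z\to\RR$ be $\Lambda$-Lipschitz. There are a Lipschitz function $\tilde g\colon Z\to\RR$ and a set $F\subseteq Z$ such that:
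\begin{enumerate}[(i)]
\item $|\tilde g-g|\leq\tau\kappa s/32$.
\item $|\nabla\tilde g|\leq(1+\tau)\max\{|\nabla g|,\kappa\}$.
\item $|\nabla\tilde g|\leq2\kappa$ on $N_\rho(F)$, where $\rho=\tau\kappa s/(96n\Lambda)$.
\item $F$ meets every curve $\gamma\subseteq N_s(X)$ with $\diam\gamma\geq bs$ and $\osc_\gamma\tilde g\leq\kappa s/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta=\tau/(16n)$ and $p=\kappa s/2$. Let $\psi\colon\RR\to\RR$ be the continuous $p$-periodic function that equals $-t$ for $|t|\leq\theta p$ and is affine on $[\theta p,(1-\theta)p]$. Its slope on that interval is $\theta'=2\theta/(1-2\theta)\leq4\theta$, and $|\psi|\leq\theta p$. The piecewise affine function $\Phi(x,y)=x+\psi(x-y)$ has gradient $(0,1)$ or $(1+\theta',-\theta')$. It is therefore $(1+8\theta)$-Lipschitz for the maximum norm on $\RR^2$.

Take $u_1,\dots,u_n$ from Lemma \ref{lem:bumps} at scale $s$. Put $g_0=g$ and, for $k=1,\dots,n$,
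$$g_k=\Phi(g_{k-1},\kappa u_k),\qquad v_k=g_{k-1}-\kappa u_k,\qquad F_k=v_k^{-1}(p\ZZ).$$
Let $\tilde g=g_n$ and $F=\bigcup_kF_k$. We have
\begin{equation}\label{eq:onefold}
|g_k-g_{k-1}|\leq\theta p=\frac{\tau\kappa s}{32n},\qquad|\nabla g_k|\leq(1+8\theta)\max\{|\nabla g_{k-1}|,\kappa\}.
\end{equation}
Since $(1+8\theta)^n\leq e^{\tau/2}\leq1+\tau$, this proves (i) and (ii).

It also shows that $v_k$ is $3\Lambda$-Lipschitz. On $N_\rho(F_k)$ we therefore have $\dist(v_k,p\ZZ)<3\Lambda\rho=\theta p$, so $g_k-\kappa u_k$ is locally constant there. Thus $|\nabla g_k|\leq\kappa$ on that set, and (iii) follows from \eqref{eq:onefold}.

For (iv), choose $k$ with $\osc_\gamma u_k=s$. As $|g_{k-1}-\tilde g|\leq\kappa s/32$, we get
$$\osc_\gamma v_k\geq\kappa s-\kappa s/4-\kappa s/16>p.$$
The interval $v_k(\gamma)$ must then contain a point of $p\ZZ$.
\end{proof}

The following property will be preserved as we pass from one scale to the next.

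\begin{definition}
A map $f=(f_1,\dots,f_n)\colon Z\to\RR^n$ is \emph{$(L,\sigma)$-tame} if each $f_i$ is $3L$-Lipschitz and the $n$ sets $\{|\nabla f_i|>L\}$ are pairwise at distance at least $\sigma$.
\end{definition}

A tame map remains tame if $L$ is increased or $\sigma$ is decreased. The core of the proof is the next proposition, in which both the cost and the gain are linear in $\tau$.

\begin{proposition}\label{prop:step}
There is $\delta=\delta(n,c)\in(0,1)$ with the following property. Let $L,\ell>0$ and $0<\tau\leq1$, and let $f$ be $(L,\tau\ell)$-tame. Then there is a $((1+\tau)L,\delta\tau\ell)$-tame map $f'$ such that $|f'-f|\leq\tau L\ell$ and
$$\diam f'(\gamma)\geq\delta\tau L\ell$$
for every curve $\gamma\subseteq N_{\delta\tau\ell}(X)$ with $\diam\gamma\geq\ell$.
\end{proposition}
\begin{proof}
Put $M=(1+\tau)L$ and $\kappa=M/(32b)$. Define $\rho_0,s_1,\rho_1,\dots,\rho_n,s_{n+1}$ by
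$$\rho_0=\frac{\tau\ell}{576nb},\qquad s_i=\frac{\rho_{i-1}}{4b},\qquad\rho_i=\frac{\kappa s_i}{288nM}.$$
Write $s_*=s_{n+1}$ and $\delta=s_*/(8\tau\ell)$. This $\delta$ depends only on $n$ and $b$. Note that $\rho_i\leq\rho_{i-1}/4$.

We will construct sets $A_0,\dots,A_n\subseteq Z$. Once $A_{i-1}$ is defined, we put
$$V_{i-1}=N_{\rho_{i-1}}(A_{i-1}),\qquad S_i=\{z:\dist(z,A_{i-1})\leq\tfrac34\rho_{i-1}\}\subseteq V_{i-1}.$$
We also fix a $(4/\rho_{i-1})$-Lipschitz function $\chi_i\colon Z\to[0,1]$ that equals $1$ on $N_{\rho_{i-1}/2}(A_{i-1})$ and vanishes outside the closed set $S_i$.

\emph{Step 1: flattening each coordinate on thin slabs.}
Apply Lemma \ref{lem:flatten} to $f_i$, with $(3L,L/2,\tau,\ell/b)$ in place of $(\Lambda,\kappa,\tau,s)$. Call the resulting function $g_i$ and the resulting set $T_i$. The radius in part (iii) of the lemma is $\rho_0$. Thus $g_i$ is $3M$-Lipschitz, and
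\begin{equation}\label{eq:H}
H_i:=\{|\nabla g_i|>M\}\subseteq\{|\nabla f_i|>L\}\setminus N_{\rho_0}(T_i).
\end{equation}
The sets $H_i$ are pairwise at distance at least $\tau\ell\geq2\rho_0$, so the open sets $N_{\rho_0}(H_i)$ are disjoint. Let $A_0$ be the complement of their union. Then $V_0$ misses every $H_i$.

\emph{Step 2: flattening all coordinates on a common set.}
For $i=1,\dots,n$ in turn, apply Lemma \ref{lem:flatten} to $g_i$ with parameters $(3M,\kappa,1,s_i)$, obtaining $\tilde g_i$ and $F_i$. This time the radius is $\rho_i$. Define
$$h_i=g_i+\chi_i(\tilde g_i-g_i),\qquad A_i=\{z\in F_i:\dist(z,A_{i-1})\leq\tfrac14\rho_{i-1}\}.$$
Then $V_i\subseteq N_{\rho_{i-1}/2}(A_{i-1})$. Hence $V_0\supseteq V_1\supseteq\dots\supseteq V_n$, and $h_i=\tilde g_i$ on $V_i$. In particular,
\begin{equation}\label{eq:flat}
|\nabla h_i|\leq2\kappa\quad\text{on }V_i\supseteq V_n.
\end{equation}

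Outside $S_i$ we have $h_i=g_i$. On $S_i\subseteq V_0$ we have $|\nabla g_i|\leq M$, so \eqref{eq:cutoff} gives
$$|\nabla h_i|\leq2M+\frac{\kappa s_i}{32}\cdot\frac4{\rho_{i-1}}\leq3M.$$
Thus $h_i$ is $3M$-Lipschitz, and
$$\{|\nabla h_i|>M\}\subseteq H_i\cup E_i,\qquad\text{where }E_i=S_i\setminus V_i.$$
The set $E_i$ is at distance at least $\rho_{i-1}/4\geq\rho_n$ from $Z\setminus V_{i-1}$. The latter set contains every $H_k$, and also every $E_k$ with $k<i$. It follows that $h=(h_1,\dots,h_n)$ is $(M,\rho_n)$-tame.

\emph{Step 3: adding bumps.}
Take $u_1,\dots,u_n$ from Lemma \ref{lem:bumps} at scale $s_*$, and put
$$f_i'=h_i+\tfrac14M\chi_{n+1}u_i.$$
We have $|\nabla(\chi_{n+1}u_i)|\leq1+4s_*/\rho_n\leq2$. By \eqref{eq:flat}, $|\nabla f'_i|\leq2\kappa+M/2\leq M$ on $V_n$. Outside the closed set $S_{n+1}\subseteq V_n$ we have $f'=h$. So $f'$ is $(M,\rho_n)$-tame, and $\rho_n\geq\delta\tau\ell$. Moreover,
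$$|f_i'-f_i|\leq\frac{\tau L\ell}{64}+\frac{\kappa s_i}{32}+\frac{Ms_*}4\leq\tau L\ell.$$

\emph{Step 4: the lower bound.}
Let $\gamma\subseteq N_{s_*}(X)$ be a curve with $\diam\gamma\geq\ell$. Since $Ms_*/8\geq\delta\tau L\ell$, it is enough to derive a contradiction from the assumption that $\osc_\gamma f'_i<Ms_*/8$ for all $i$. For $1\leq i\leq n$ we have $Ms_*\leq M\rho_i\leq\kappa s_i/4$. The assumption therefore gives
\begin{equation}\label{eq:osc}
\osc_\gamma h_i\leq\frac{Ms_*}2\leq\frac{\kappa s_i}8,\qquad\osc_\gamma g_i\leq\frac{\kappa s_i}8+\frac{\kappa s_i}{16}\leq\frac14\cdot\frac L2\cdot\frac\ell b.
\end{equation}
By Lemma \ref{lem:flatten}(iv), $\gamma$ meets each $T_i$. By \eqref{eq:H}, it is not contained in any one of the disjoint open sets $N_{\rho_0}(H_i)$. Being connected, it meets $A_0$.

Suppose that $\gamma$ meets $A_{i-1}$ at a point $z$, where $1\leq i\leq n+1$. As $\diam\gamma>\rho_{i-1}/2$, there is a subcurve
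$$\gamma'\subseteq\overline B(z,\rho_{i-1}/4)\quad\text{with}\quad\diam\gamma'\geq\rho_{i-1}/4=bs_i.$$
On this ball $\chi_i=1$. If $i\leq n$, then $\tilde g_i=h_i$ on $\gamma'$. By \eqref{eq:osc} and Lemma \ref{lem:flatten}(iv), $\gamma'$ meets $F_i$, necessarily at a point of $A_i$.

By induction we reach the case $i=n+1$. The ball is now a convex subset of $V_n$, so \eqref{eq:flat} gives $\osc_{\gamma'}h_k\leq\kappa\rho_n=Ms_*/8$ for all $k$. On the other hand, $\osc_{\gamma'}u_k=s_*$ for some $k$. For this $k$,
$$\osc_{\gamma'}f'_k\geq Ms_*/4-Ms_*/8=Ms_*/8,$$
which is the desired contradiction.
\end{proof}

It remains to iterate the proposition along scales adapted to $\omega$.

\begin{proof}[Proof of Theorem \ref{thm:gauge}(i)]
Put $w_j=(\delta/16)^j$ and $I=\{j\in\ZZ:w_j<\sup\omega\}$. For $j\in I$, choose $\ell_j$ with $\omega(\ell_j)=w_j$. The numbers $\ell_j$ decrease to $0$. Since $\sum_{j:\ell_j\leq s}w_j\leq2\omega(s)$, we have
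\begin{equation}\label{eq:Psi}
\Psi(t):=\sum_{j\in I}w_j\min\{1,t/\ell_j\}=t\int_t^\infty\Big(\sum_{j:\ell_j\leq s}w_j\Big)\frac{ds}{s^2}\leq2\omega^*(t).
\end{equation}
Let $\lambda_j=w_j/\ell_j$ and $\Lambda_j=\sum_{i\in I,\,i\leq j}\lambda_i$. For $t\leq\ell_j$ we have $\Lambda_jt\leq\Psi(t)$, so $\Lambda_j$ is finite. Define
$$L_j=2\Lambda_j-\lambda_j,\qquad\tau_j=\lambda_j/L_j\in(0,1],\qquad\sigma_j=\tau_j\ell_j=w_j/L_j.$$
Then
$$(1+\tau_j)L_j=2\Lambda_j\leq L_{j+1},\qquad\sigma_{j+1}\leq\delta\sigma_j,\qquad\tau_jL_j\ell_j=w_j.$$

Fix $j_0\in I$ and start with $f^{j_0}=0$. By these relations, we may apply Proposition \ref{prop:step} with parameters $(L_j,\ell_j,\tau_j)$ for $j=j_0,j_0+1,\dots$ in succession. We obtain $(L_{j+1},\sigma_{j+1})$-tame maps $f^{j+1}$ such that $f^{j+1}$ is $6\Lambda_j$-Lipschitz, $|f^{j+1}-f^j|\leq w_j$, and
\begin{equation}\label{eq:scalej}
\diam f^{j+1}(\gamma)\geq\delta w_j\quad\text{for all curves }\gamma\subseteq N_{\delta\sigma_j}(X)\text{ with }\diam\gamma\geq\ell_j.
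\end{equation}
They converge uniformly to a map $f$, and $|f-f^{j+1}|\leq2w_{j+1}=\delta w_j/8$.

Let $x,y\in Z$ and $t=\|x-y\|>0$. If $\ell_{j+1}<t\leq\ell_j$ for some $j\geq j_0$, then
$$|f(x)-f(y)|\leq6\Lambda_jt+4w_{j+1}\leq6\Psi(t).$$
Otherwise $t>\ell_{j_0}$, and $|f(x)-f(y)|\leq4w_{j_0}\leq4\Psi(t)$. In both cases,
\begin{equation}\label{eq:upper}
|f(x)-f(y)|\leq12\,\omega^*(\|x-y\|).
\end{equation}

Next let $P=(x_0,\dots,x_k)$ be a non-constant sequence in $X$, and put
$$r_f(P)=\max\Big\{\diam f(P),\ \max_i\omega^*(d(x_{i-1},x_i))\Big\}.$$
Let $j$ be the integer with $w_j<\omega(\diam_dP)\leq w_{j-1}$. Then $j\in I$ and $\ell_j<\diam_dP$. We claim that
\begin{equation}\label{eq:lower}
\omega(\diam_dP)\leq640\,\delta^{-2}r_f(P),\qquad\text{provided that }j\geq j_0.
\end{equation}
It suffices to show that $r:=r_f(P)\geq\delta w_j/40$. Suppose not. Each step length $t=d(x_{i-1},x_i)$ then satisfies
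$$\Psi(t)\leq2r<\delta w_j/2\leq\Lambda_j\delta\sigma_j\leq\Psi(\delta\sigma_j),$$
and so $t<\delta\sigma_j$. Thus \eqref{eq:scalej} applies to the polygonal curve $\gamma\subseteq Z$ with vertices $x_0,\dots,x_k$. By \eqref{eq:upper}, $\diam f(\gamma)\leq r+24r$. Therefore
$$\delta w_j\leq\diam f^{j+1}(\gamma)\leq25r+\delta w_j/4<\tfrac78\delta w_j.$$
This contradiction proves \eqref{eq:lower}.

If $I$ has a least element, take it as $j_0$; then \eqref{eq:lower} holds for all $P$. If $I=\ZZ$, translate the maps obtained for $j_0=-1,-2,\dots$ so that they vanish at a fixed point, and take their pointwise limit along a free ultrafilter. The limit exists by \eqref{eq:upper}. Each instance of \eqref{eq:upper} and \eqref{eq:lower} involves finitely many points, so the limit satisfies both without restriction.

Finally, give $\RR^n$ its Euclidean norm again. The map $f/(12\sqrt n)$ has the required properties, with $C=7680\sqrt n\,\delta^{-2}$. The statement about continua follows as in \eqref{eq:continua}.
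\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The spaces $Y_n$}
Give $\RR\times\RR^n$ the maximum norm, and let $D_0=[0,\frac14]^n$. For a closed dyadic cube $D\subseteq D_0$, write $h_D$ for its side length and $c_D$ for its center. Let $G$ be the compact set consisting of:
\begin{itemize}
\item the \emph{cube} $\{0\}\times D_0$;
\item the two \emph{nodes} $(\pm h_D,c_D)$ over each $D$;
\item the two \emph{poles} $(\pm\frac12,c_{D_0})$.
\end{itemize}
The \emph{height} of a point is the absolute value of its first coordinate. On each side of the cube, we pair the pole with the node over $D_0$. We also pair the node over each $D$ with the nodes over its $2^n$ children. These pairs are the \emph{edges} of $G$. An edge $e$ joins points of heights $2|e|$ and $|e|$, where $|e|\leq\frac14$ is the distance between them. The poles are at distance $1$, and every point of $G$ is within $\frac12$ of a pole.

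To \emph{fill} an edge $e=\{x,y\}$, attach a copy $G_e$ of $G$, scaled by $|e|$, with its poles at $x$ and $y$. Distances between new and old points are measured by the shorter of the routes through $x$ and $y$. This changes no distance in $G_e$ or in the old space. Fill all edges of $G$, then all edges of the new copies, and so on. Call the union $W$.

Let $W_e$ be the union of $G_e$ and all its descendants; it is a copy of $W$ scaled by $|e|$. Taking $e$ to be the edge of $G$ at the negative pole, we obtain isometric inclusions $W\subseteq4W\subseteq16W\subseteq\cdots$. Let $Y_n$ be their union. We call the sets $G_e\subseteq Y_n$ \emph{blocks}; heights in $G_e$ are scaled by $|e|$. The construction has the following properties.
\begin{enumerate}[(a)]
\item Every point of $W_e$ is within $\frac12|e|(1+\frac14+\frac1{16}+\cdots)\leq|e|$ of $e$.
\item If $p\in W_e$ and $q\notin W_e$, then $d(p,q)=\min_{x\in e}\{d(p,x)+d(x,q)\}$.
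\item $W$ is totally bounded. This follows from (a), because only finitely many of its edges exceed any given positive length.
\end{enumerate}

\begin{lemma}\label{lem:space}
The space $Y_n$ is doubling and has Nagata dimension $n$.
\end{lemma}
\begin{proof}
Fix $s\in2^\ZZ$, and call a block $G_e$ \emph{large} if $|e|\geq4s$. Let $S$ be the union of the large blocks, and let $\mathcal E$ be the set of edges of large blocks that have length at most $2s$. The sets $W_e\setminus e$, for $e\in\mathcal E$, partition $Y_n\setminus S$. Define $\pi\colon Y_n\to S$ to be the identity on $S$, and to send each point of $W_e\setminus e$ to a nearest point of $e$. By (a), $\pi$ moves points by at most $2s$.

The \emph{core} of a large block is the set of its points of height at most $s$. Distinct cores are disjoint. A point of height at least $2s$ in a block is at distance at least $s$ from all other points of that block, and this applies to the poles of a large block. By the way blocks are attached, two distinct points of $S$ at distance less than $s$ therefore lie in a common large block, and hence in its core.

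Let $E\subseteq Y_n$ have diameter at most $s/4$. Then one of the following holds:
\begin{enumerate}[(1)]
\item $E\subseteq W_e$ for some $e\in\mathcal E$;
\item $\diam\pi(E)<s$, so that $\pi(E)$ is a single point or lies in one core.
\end{enumerate}
Indeed, if (1) fails, then (b) shows that $\pi$ moves each point of $E$ by at most $s/4$.

Each core is isometric to a subset of $[-s,s]\times\RR^n$, and $\dim_N(\RR^n)=n$. So each core has a partition into sets of diameter $O_n(s)$, no more than $n+1$ of which meet any set of diameter at most $s$. Add the remaining points of $S$ as singletons, and take preimages under $\pi$. This partitions $Y_n$ into sets of diameter $O_n(s)$. The set $E$ meets at most $2$ of them in case (1), and at most $n+1$ in case (2). Hence $\dim_N(Y_n)\leq n$. Equality holds because $Y_n$ contains an $n$-cube.

For the doubling property, it suffices to cover $E$ by $O_n(1)$ sets of diameter at most $s/16$. In case (1), this follows from (c). In case (2), $\pi(E)$ is isometric to a subset of $\RR^{n+1}$ of diameter less than $s$, so we can cover the points within $s/100$ of $\pi(E)$ in this way. By (a), the rest of $E$ lies in sets $W_e$, where $e\in\mathcal E$ meets $\pi(E)$ and $|e|\geq s/100$. By (c), it is enough to check that there are $O_n(1)$ such edges. The set $\pi(E)$ contains $O_n(1)$ of their endpoints, because the nodes of height at least $s/100$ in a core are $s/200$-separated. Each point lies on at most $2^n+1$ edges of $\mathcal E$, because a node lies on $2^n+1$ edges of its block and a pole on only one.
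\end{proof}

\subsection{Growth of slopes}
We first recall a standard consequence of Lebesgue's theorem. It lets us pass from a map to a single coordinate.

\begin{lemma}\label{lem:coordinate}
Let $Q$ be an $n$-cube with the maximum metric, and let $f\colon Q\to\RR^n$ be continuous. If $\diam f(K)\geq w$ for every continuum $K\subseteq Q$ with $\diam K=\diam Q$, then $\osc_Qf_1\geq w$.
\end{lemma}
\begin{proof}
Let $F=(f_2,\dots,f_n)$ and $\eta>0$. Take an open cover of $\RR^{n-1}$ of multiplicity at most $n$ by sets of diameter at most $\eta$. The components of their preimages under $F$ form an open cover of $Q$ of multiplicity at most $n$. By compactness and Lebesgue's theorem, one of these components meets two opposite faces. Its closure $K$ is a continuum with $\diam K=\diam Q$ and $\diam F(K)\leq\eta$. Thus $\osc_Kf_1\geq w-\eta$.
\end{proof}

For a gauge $\omega$, write $\beta_j=2^j\omega(2^{-j})$.

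\begin{lemma}\label{lem:growth}
Let $g$ be a continuous map from $Y_n$ to $\RR$ or to a Hilbert space, and put $q=1$ or $q=2$ respectively. Suppose that $\diam g(Q)\geq\omega(\diam Q)$ for the cube $Q$ of every block. Then, for all integers $j_0<J$,
$$\sum_{j=j_0}^{J-1}\Big(\frac{\beta_{j+2}}4\Big)^q\leq3\big(2^J\mu_g(2^{-J})\big)^q.$$
If $g$ is defined only on $W$, the same holds for $j_0\geq2$.
\end{lemma}
\begin{proof}
A \emph{tail} is a pair $\{v,z\}$ in a block, where either $v$ is a pole and $z$ is in the cube, or $v$ is a node over $D$ and $z\in\{0\}\times D$. Its length $d(v,z)$ is the height of $v$. The \emph{slope} of a pair $\{x,y\}$ is $|g(x)-g(y)|/d(x,y)$. Let $a_j$ and $t_j$ be the suprema of the slopes of edges and of tails of length $2^{-j}$. Both are at most $2^j\mu_g(2^{-j})$.

Each tail $\{v,z\}$ splits into an edge $\{v,v'\}$ and a tail $\{v',z\}$, both of half its length. Hence $2t_j\leq a_{j+1}+t_{j+1}$, and by convexity
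\begin{equation}\label{eq:tail}
2t_j^q\leq a_{j+1}^q+t_{j+1}^q.
\end{equation}

Now let $e=\{x,y\}$ be an edge of length $2^{-j}$, and put $m=\frac12(g(x)+g(y))$. The cube of $G_e$ has diameter $2^{-j-2}$, so it contains a point $z$ with $|g(z)-m|\geq\frac12\omega(2^{-j-2})$. We have
$$\max\{|g(z)-g(x)|,|g(z)-g(y)|\}^q\geq|g(z)-m|^q+\big|\tfrac12(g(x)-g(y))\big|^q.$$
For $q=1$ this is an identity between real numbers, and for $q=2$ it follows from the parallelogram law. Both $\{x,z\}$ and $\{y,z\}$ are tails of length $2^{-j-1}$. Therefore
\begin{equation}\label{eq:edge}
a_j^q+(\beta_{j+2}/4)^q\leq t_{j+1}^q.
\end{equation}
Adding \eqref{eq:tail} and \eqref{eq:edge} gives
$$a_j^q+2t_j^q+(\beta_{j+2}/4)^q\leq a_{j+1}^q+2t_{j+1}^q,$$
and the lemma follows by induction. On $W$ the argument is the same, since $W$ has edges and tails of length $2^{-j}$ for all $j\geq2$.
\end{proof}

\subsection{Proofs of the remaining statements}
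We will use the elementary estimate
\begin{equation}\label{eq:dyadic}
\int_{2^{-J-1}}^\infty\frac{\omega(s)}{s^2}\,ds\leq\sum_{j\leq J}\beta_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gauge}(ii)]
The space $Y_n$ has the stated properties by Lemma \ref{lem:space}. Given $f$, Lemma \ref{lem:coordinate} shows that Lemma \ref{lem:growth} applies to $g=f_1$. Let $2^{-J}\leq t<2^{1-J}$. Letting $j_0\to-\infty$ and using \eqref{eq:dyadic}, we find
$$\omega^*(t)\leq t\sum_{j\leq J+1}\beta_j\leq12\,t\,2^J\mu_f(2^{-J})\leq24\,\mu_f(t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $X$ be the completion of $W$. It is compact by (c). It is doubling and has Nagata dimension $n$ by Lemma \ref{lem:space}, since completion preserves both properties.

Let $f\colon(X,d^\epsilon)\to\RR^n$ be $A$-Lipschitz and $B$-light. By \eqref{eq:continua} and Lemma \ref{lem:coordinate}, we may apply Lemma \ref{lem:growth} to $f_1$ on $W$, with $\omega(t)=t^\epsilon/B$. This gives
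$$\frac1{4B}\sum_{j=2}^{J-1}2^{(j+2)(1-\epsilon)}\leq3A\,2^{J(1-\epsilon)}.$$
Divide by $2^{J(1-\epsilon)}$ and let $J\to\infty$. We obtain
$$AB\geq\frac1{12(2^{1-\epsilon}-1)}\geq\frac1{12(1-\epsilon)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:concave}]
Suppose that $\Gamma<\infty$, and take $f$ from Theorem \ref{thm:gauge}(i). Since $\omega^*\leq\Gamma\omega$, the map $f/\Gamma$ is $1$-Lipschitz on $(X,\omega\circ d)$. Also, every $r$-path for $\omega\circ d$ is a $\Gamma r$-path for $\omega^*\circ d$, so $f/\Gamma$ is $C\Gamma$-light.

Conversely, let $g\colon(Y_n,\omega\circ d)\to\RR^n$ be $A$-Lipschitz and $B$-light. Theorem \ref{thm:gauge}(ii), applied to the gauge $\omega/B$, gives $A\omega\geq\omega^*/(24B)$. This completes the proof of (i).

For (ii), suppose that $(Y_1,\omega\circ d)$ has an $A$-Lipschitz, $B$-light map to a Hilbert space. Apply Lemma \ref{lem:growth} with $q=2$ to $B$ times this map. With $R=48A^2B^2$, we get
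$$\Sigma_J:=\sum_{j\leq J}\beta_j^2\leq R\beta_J^2\qquad\text{for all }J\in\ZZ.$$
Thus $\Sigma_{J-1}\leq(1-1/R)\Sigma_J$, and so $\beta_{J-k}^2\leq R(1-1/R)^k\beta_J^2$ for all $k\geq0$. Summing the square roots gives $\sum_{j\leq J}\beta_j\leq R'\beta_J$, with $R'$ independent of $J$. For $2^{-J-1}\leq t\leq2^{-J}$, the estimate \eqref{eq:dyadic} and the concavity of $\omega$ now yield $\omega^*(t)\leq R't\beta_J\leq R'\omega(t)$. Hence $\Gamma<\infty$.
\end{proof}

\end{document}
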